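# Short proofs of the Lu–Stuart–Weber theorems on Gaussian approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lu, Stuart and Weber identified the Γ-limit of the relative entropy of a Gaussian mixture with respect to a concentrating Gibbs measure on $\mathbb R^d$. They also proved a Bernstein–von Mises theorem in relative entropy. We give short, self-contained proofs of both results. The Γ-limit, together with compactness, follows from a one-dimensional density bound and dominated convergence. The Bernstein–von Mises bound follows from $\log Z\le Z-1$, with no expansion of the normalising constant. This second proof needs two derivatives of the forward map instead of four, and it covers multimodal posteriors.

## 1. Statements and earlier work

We write $D(\nu\|\mu)$ for relative entropy and $\varphi_\Sigma$ for the density of $N(0,\Sigma)$, with $\varphi_t=\varphi_{tI}$. Throughout, $\varepsilon>0$ is sufficiently small. Constants $c,C>0$ do not depend on $\varepsilon$ and may change from line to line.

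### 1.1 The Γ-limit

Let
$$\mu_\varepsilon(dx)=Z_\varepsilon^{-1}e^{-U_\varepsilon(x)}\,dx,\qquad U_\varepsilon=V_\varepsilon/\varepsilon+W .$$
We use the standing assumptions of [1].

- **(A1)** $V_\varepsilon\in C^4$ and $W\in C^2$ are nonnegative. They and their derivatives up to these orders are bounded by $Me^{|x|^2}$.
- **(A2)** The minimisers of $V_\varepsilon$ form a set $E_\varepsilon=\{x_1^\varepsilon,\dots,x_n^\varepsilon\}$, on which $V_\varepsilon=0$.
- **(A3)** $V_\varepsilon\to V$ pointwise. The limit has exactly $n$ minimisers $x_1,\dots,x_n$, and each $H_j=\nabla^2V(x_j)$ is positive definite.
- **(A4)** $x_j^\varepsilon\to x_j$.
- **(A5)** $V_\varepsilon(x)\ge c_1|x|^2-c_0$ for some $c_0,c_1>0$.

Put
$$b_j=e^{-W(x_j)}(\det H_j)^{-1/2},\qquad \beta_j=\frac{b_j}{\sum_l b_l},\qquad s=\min_{j\ne l}|x_j-x_l|,$$
with $s=\infty$ if $n=1$.

Fix $k\ge1$, $\xi_1\in(0,1)$ and $\xi_2>0$. A parameter $\theta=(\alpha_i,m_i,\Sigma_i)_{i\le k}$ consists of a probability vector $\alpha$, means $m_i\in\mathbb R^d$ and positive semidefinite matrices $\Sigma_i$. Call $\theta$ *admissible* if all $\alpha_i\ge\xi_1$ and $|m_i-m_l|\ge\xi_2$ for $i\ne l$. For admissible $\theta$ set
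$$F_\varepsilon(\theta)=D\Big(\sum_i\alpha_iN(m_i,\varepsilon\Sigma_i)\,\Big\|\,\mu_\varepsilon\Big).$$
If in addition each $\Sigma_i$ is positive definite and $m_i=x_{\sigma(i)}$ for some map $\sigma$, set
$$F(\theta)=\sum_i\alpha_i\,D\big(N(0,\Sigma_i)\,\|\,N(0,H_{\sigma(i)}^{-1})\big)+\sum_i\alpha_i\log\frac{\alpha_i}{\beta_{\sigma(i)}}.$$
In all other cases the functionals equal $+\infty$.

**Theorem 1.** Assume (A1)–(A5), and let $\varepsilon\to0$.

**(a)** Every sequence with $\sup F_\varepsilon(\theta_\varepsilon)<\infty$ has a subsequence converging to some $\theta$ with $F(\theta)<\infty$.

**(b)** If $\theta_\varepsilon\to\theta$, then $\liminf F_\varepsilon(\theta_\varepsilon)\ge F(\theta)$.

**(c)** Let $F(\theta)<\infty$. There exist $\theta_\varepsilon\to\theta$ with $F_\varepsilon(\theta_\varepsilon)\to F(\theta)$ if and only if there are points $m_i^\varepsilon=x^\varepsilon_{\sigma(i)}+o(\sqrt\varepsilon)$ at mutual distances at least $\xi_2$.

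In particular, $F_\varepsilon$ Γ-converges to $F$ when $k=1$, and when $k=n$ and $\xi_2\ne s$.

The cases $k=1$ and $k=n$ are Theorems 3.3 and 4.2 of [1]. Convergence of minima and minimisers follows from (a) in the usual way.

The statement in [1] also allows $\xi_2=s$, but there it can fail. Take $d=1$, $k=n=2$, $W=0$, $\xi_1\le\frac12$, $\xi_2=s=2$ and
$$V_\varepsilon(x)=(x^2-a_\varepsilon^2)^2,\qquad a_\varepsilon=1-\varepsilon^{1/4}.$$
Points within $o(\sqrt\varepsilon)$ of $\pm a_\varepsilon$ are less than $2$ apart, so by (c) there is no recovery sequence. Part (c) decides this endpoint exactly. Thus Theorem 1 proves the statement of [1] in every case in which it is true.

### 1.2 The Bernstein–von Mises theorem

We observe $y=G(x^\dagger)+\sqrt\varepsilon\,\eta$, where $G:\mathbb R^d\to\mathbb R^d$ and $\eta\sim N(0,I)$. The prior is a probability density proportional to $e^{-W}$, and the posterior is
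$$\mu_\varepsilon^\eta(dx)\propto\varphi_\varepsilon(y-G(x))\,e^{-W(x)}\,dx .$$
With $\varepsilon=1/N$ and $y$ the sample mean, this also covers $N$ independent observations. We assume the following.

- **(B1)** $G\in C^2$ and $W$ is locally Lipschitz. The equation $G(x)=G(x^\dagger)$ has finitely many solutions $x_1,\dots,x_n$, and each Jacobian matrix $A_j=G'(x_j)$ is invertible.
- **(B2)** $|G(x)|+|W(x)|\le Me^{M|x|^2}$ and $\liminf_{|x|\to\infty}|G(x)-G(x^\dagger)|>0$.

These hypotheses are weaker than those of [1]. There $G\in C^4$ and $W\in C^2$, and (B2) follows from the standing assumptions (A1) and (A5) applied to $V_\varepsilon=\frac12|y-G|^2$. Some condition at infinity is necessary: for $G(x)=xe^{x^4}$ and a normal prior, every Gaussian has infinite relative entropy with respect to the posterior.

**Theorem 2.** Assume (B1) and (B2). Let $\beta$ be the probability vector with $\beta_j\propto e^{-W(x_j)}/|\det A_j|$, and let
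$$\lambda_\varepsilon^\eta=\sum_{j=1}^n\beta_j\,N\big(x_j+\sqrt\varepsilon A_j^{-1}\eta,\ \varepsilon(A_j^TA_j)^{-1}\big).$$
Then $\mathbb E\,D(\lambda_\varepsilon^\eta\|\mu_\varepsilon^\eta)\le C\varepsilon$.

The best mixture of $n$ Gaussians therefore obeys the same bound. For $n=1$ this is Theorem 5.4 of [1]. Pinsker's and Markov's inequalities then give the total variation rate $O_P(\sqrt\varepsilon)$ of [1, Corollary 5.5]. A multimodal version is asserted without proof in [1, Remark 5.8].

### 1.3 Earlier proofs and what is new

The only proofs I know of these theorems in this generality are those of [1]. Later work treats related statements. Wang and Blei [2] use Γ-convergence for variational Bayes. Le Minh et al. [3] show that optimal truncated mixtures have vanishing divergence for a fixed potential on a compact domain. Nguyen et al. [4] deduce tightness and consistency from bounded divergence. Quantitative approximation by one Gaussian is studied in [5] (relative entropy, log-concave targets), [6] (Hellinger distance) and [7] (total variation).

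The main contribution here is the following simplification.

| Step | In [1] | Here |
|---|---|---|
| Compactness | A four-step bootstrap through trace, determinant and eigenvalue bounds (Lemma 3.6) | One coercivity inequality, from a bound on a one-dimensional density |
| Identifying the limit | A fourth-order expansion of the energy and near and far estimates of the mixture entropy (Lemmas 3.7, 4.6) | One application of dominated convergence to both terms |
| The rate $O(\varepsilon)$ | Truncating the noise, inverting $G$, expanding $\mathbb E\log Z$, cancelling odd terms and matching a second expansion (Lemma 5.7 and the proof of Theorem 5.4) | One pointwise inequality, quadratic in the linearisation error |

The proofs also yield the endpoint criterion in Theorem 1(c), the weaker smoothness in Theorem 2, and the Γ-limit without separation of the means (end of §2). No result of [1] is invoked, and even the Laplace asymptotics quoted there are proved below.

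Several ingredients are known. Rescaling at the wells is the classical device of Laplace's method and local asymptotic normality [9], and it is applied to relative entropy in [2, 4]. The reduction from a mixture to its components in Lemma 2 is the one in [1, Lemma 4.5]. The idea of controlling relative entropy by a squared log-density ratio, avoiding normalising constants, appears in [5]. Bounds on mixture entropy by pairwise Bhattacharyya overlaps appear in [8].

## 2. Proof of Theorem 1

We first record Laplace's method in the form we need.

**Lemma 1.**

1. $V_\varepsilon(x)\ge c\operatorname{dist}(x,E_\varepsilon)^2$ for all $x$.
2. The function $u\mapsto U_\varepsilon(x_j^\varepsilon+\sqrt\varepsilon u)$ is at most $C(1+|u|^2)e^{2\varepsilon|u|^2}$. It converges locally uniformly to $\frac12u^TH_ju+W(x_j)$.
3. $z_\varepsilon:=\varepsilon^{-d/2}Z_\varepsilon\to(2\pi)^{d/2}\sum_jb_j$.

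*Proof.* By (A1), (A3) and Arzelà–Ascoli, $V_\varepsilon\to V$ in $C^2_{\rm loc}$. Since $V_\varepsilon$ and its gradient vanish at $x_j^\varepsilon$,
$$\varepsilon^{-1}V_\varepsilon(x_j^\varepsilon+\sqrt\varepsilon u)=\int_0^1(1-t)\,u^T\nabla^2V_\varepsilon(x_j^\varepsilon+t\sqrt\varepsilon u)\,u\,dt .$$
With (A1), this gives part 2. It also gives part 1 on small fixed balls about the $x_j$, where $\nabla^2V_\varepsilon\ge cI$. Outside a large ball, part 1 follows from (A5). On the remaining compact set it holds because $V_\varepsilon\to V>0$ uniformly.

For part 3, split $\mathbb R^d$ into cells according to the nearest point of $E_\varepsilon$, and substitute $x=x_j^\varepsilon+\sqrt\varepsilon u$ in the $j$th cell. Every fixed $u$ eventually lies in the rescaled cell. On that cell the integrand is at most $e^{-c|u|^2}$ by part 1. By dominated convergence, the cell's contribution to $z_\varepsilon$ tends to
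$$\int e^{-u^TH_ju/2-W(x_j)}\,du=(2\pi)^{d/2}b_j .\qquad\blacksquare$$

**Lemma 2 (compactness).** If $\sup F_\varepsilon(\theta_\varepsilon)<\infty$ along a sequence $\varepsilon\to0$, then along a subsequence, for some map $\sigma$ and all $i$,
$$\alpha_i^\varepsilon\to\alpha_i>0,\qquad \Sigma_i^\varepsilon\to\Sigma_i\succ0,\qquad h_i^\varepsilon:=\frac{m_i^\varepsilon-x^\varepsilon_{\sigma(i)}}{\sqrt\varepsilon}\to h_i\in\mathbb R^d. \tag{1}$$

*Proof.* Write the mixture as $\nu=\sum_i\alpha_i^\varepsilon\nu_i$. Its relative entropy is finite, so every component is nondegenerate. Since $\nu\ge\xi_1\nu_i$,
$$D(\nu\|\mu_\varepsilon)\ge\log\xi_1+\sum_i\alpha_i^\varepsilon D(\nu_i\|\mu_\varepsilon).$$
The summands are nonnegative and $\alpha_i^\varepsilon\ge\xi_1$, so each $D(\nu_i\|\mu_\varepsilon)$ is bounded.

Let $X\sim\nu_i=N(m,\varepsilon\Sigma)$ and $r^2=\mathbb E\operatorname{dist}(X,E_\varepsilon)^2$. By Markov's inequality, $X$ lies within $2r$ of $E_\varepsilon$ with probability at least $3/4$. On that event the coordinate $X_a$ lies in a fixed union of $n$ intervals of length $4r$. Its density is at most $(2\pi\varepsilon\Sigma_{aa})^{-1/2}$, so
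$$\frac34\le\frac{4nr}{\sqrt{2\pi\varepsilon\Sigma_{aa}}}\qquad(a=1,\dots,d).$$
Hence $\varepsilon\operatorname{tr}\Sigma\le Cr^2$. By the triangle inequality,
$$\operatorname{dist}(m,E_\varepsilon)^2\le2r^2+2\varepsilon\operatorname{tr}\Sigma\le Cr^2 .$$
Lemma 1 gives $\mathbb EU_\varepsilon(X)\ge cr^2/\varepsilon$ and bounds $\log z_\varepsilon$. If $t_1,\dots,t_d$ are the eigenvalues of $\Sigma$, it follows that
$$
\begin{aligned}
D(\nu_i\|\mu_\varepsilon)&=\mathbb EU_\varepsilon(X)-\tfrac12\log\det(2\pi e\Sigma)+\log z_\varepsilon\\
&\ge c\,\frac{\operatorname{dist}(m,E_\varepsilon)^2}{\varepsilon}+\sum_{a=1}^d\Big(ct_a-\tfrac12\log t_a\Big)-C .
\end{aligned}
$$
The function $ct-\frac12\log t$ is bounded below and tends to $+\infty$ at $0$ and at $\infty$. So the eigenvalues stay in a compact subset of $(0,\infty)$, and $\operatorname{dist}(m,E_\varepsilon)=O(\sqrt\varepsilon)$. A subsequence therefore satisfies (1). ∎

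**Lemma 3 (the limit).** Let admissible $\theta_\varepsilon$ satisfy (1), and put $\psi_j(u)=\sum_{i:\sigma(i)=j}\alpha_i\varphi_{\Sigma_i}(u-h_i)$. Then, with $0\log0=0$,
$$F_\varepsilon(\theta_\varepsilon)\to\sum_j\int\psi_j\log\frac{\psi_j}{\beta_j\varphi_{H_j^{-1}}}. \tag{2}$$

*Proof.* Again write the mixture as $\nu=\sum_i\alpha_i^\varepsilon\nu_i$. Fix $i$ and let $j=\sigma(i)$. In the coordinate $u=(x-x_j^\varepsilon)/\sqrt\varepsilon$, the measure $\nu$ has density
$$\rho_\varepsilon(u)=\sum_l\alpha_l^\varepsilon\,\varphi_{\Sigma_l^\varepsilon}\Big(u-\frac{m_l^\varepsilon-x_j^\varepsilon}{\sqrt\varepsilon}\Big).$$
The centres with $\sigma(l)\ne j$ escape to infinity, so $\rho_\varepsilon\to\psi_j$ locally uniformly.

In the same coordinate, $\nu_i$ is the law of $Y_\varepsilon=h_i^\varepsilon+(\Sigma_i^\varepsilon)^{1/2}\zeta$, where $\zeta\sim N(0,I)$. Thus
$$\int\log\frac{d\nu}{d\mu_\varepsilon}\,d\nu_i=\mathbb E\Big[\log\rho_\varepsilon(Y_\varepsilon)+U_\varepsilon(x_j^\varepsilon+\sqrt\varepsilon Y_\varepsilon)+\log z_\varepsilon\Big].$$
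We have $Y_\varepsilon\to Y=h_i+\Sigma_i^{1/2}\zeta$. By Lemma 1, the bracket converges pointwise to
$$\log\psi_j(Y)-\log\big(\beta_j\varphi_{H_j^{-1}}(Y)\big).$$
It has an integrable majorant, because
$$ce^{-|\zeta|^2/2}\le\rho_\varepsilon(Y_\varepsilon)\le C,\qquad 0\le U_\varepsilon(x_j^\varepsilon+\sqrt\varepsilon Y_\varepsilon)\le Ce^{|\zeta|^2/4}.$$
The lower bound on $\rho_\varepsilon$ keeps only the term $l=i$, and the bound on $U_\varepsilon$ is Lemma 1(2) for small $\varepsilon$. Apply dominated convergence, multiply by $\alpha_i^\varepsilon$ and sum over $i$. ∎

*Proof of Theorem 1.* Let admissible $\theta_\varepsilon$ satisfy (1). Their limit $\theta$ is admissible and has $m_i=x_{\sigma(i)}$, so $\sigma$ is injective and $F(\theta)<\infty$. Each nonzero $\psi_j$ then has a single term, and (2) reads
$$F_\varepsilon(\theta_\varepsilon)\to F(\theta)+\frac12\sum_i\alpha_i\,h_i^TH_{\sigma(i)}h_i. \tag{3}$$

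Part (a) now follows from Lemma 2. For (b), we may assume the lower limit is finite. Pass to a sequence realising it and apply Lemma 2 and (3).

For (c), suppose the points $m_i^\varepsilon$ exist. Use them as means, keep $\alpha_i$ and $\Sigma_i$ fixed, and apply (3) with all $h_i=0$. Conversely, suppose $\theta_\varepsilon\to\theta$ and $F_\varepsilon(\theta_\varepsilon)\to F(\theta)$. By Lemma 2, every sequence $\varepsilon\to0$ has a subsequence satisfying (1), and (3) forces all $h_i=0$. Hence $h_i^\varepsilon\to0$.

Finally, if $k=1$ or $\xi_2<s$, the points $m_i^\varepsilon=x^\varepsilon_{\sigma(i)}$ satisfy the condition in (c). If $k=n$ and $\xi_2>s$, then $F\equiv+\infty$ and (b) suffices. ∎

**Remark (no separation).** It is suggested in [1, §4] that no sensible Γ-limit can be identified without separating the means. Lemmas 2 and 3, however, never use separation. Suppose $\xi_2=0$, and let $\theta$ be admissible with $m_i=x_{\sigma(i)}$ and $\Sigma_i\succ0$. The Γ-limit at $\theta$ is the infimum over $h_1,\dots,h_k$ of the right side of (2), and it is $+\infty$ at all other parameters. The lower bound is proved as above. For the upper bound, take $m_i^\varepsilon=x^\varepsilon_{\sigma(i)}+\sqrt\varepsilon h_i$ and diagonalise along a minimising sequence of shifts.

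## 3. Proof of Theorem 2

This section is independent of §2. Subtracting constants from $G$, $y$ and $W$, we may assume that $G(x^\dagger)=0$ and $\beta_j=e^{-W(x_j)}/|\det A_j|$. Then $y=\sqrt\varepsilon\eta$. Define
$$p(x)=\varphi_\varepsilon(y-G(x))\,e^{-W(x)},\qquad q_j(x)=\varphi_\varepsilon\big(y-A_j(x-x_j)\big)\,e^{-W(x_j)},\qquad f_j=\log\frac{q_j}{p}.$$
The posterior has density $p/Z$ with $Z=\int p$, and $\lambda_\varepsilon^\eta$ has density $q=\sum_jq_j$.

By (B1), there are fixed disjoint open balls $B_j$ about the $x_j$ on which $|G(x)|\ge c|x-x_j|$. By (B1) and (B2), $|G|\ge c$ on $\Omega=\mathbb R^d\setminus\bigcup_jB_j$. No constant below depends on $\eta$.

**Step 1: removing the normalising constant.** Since $\log Z\le Z-1$,
$$D(\lambda_\varepsilon^\eta\|\mu_\varepsilon^\eta)\le\int\Big(q\log\frac qp-q+p\Big)=\int\Big(\sum_j\big[q_j(f_j-1)+p\mathbf 1_{B_j}\big]+p\mathbf 1_\Omega+\sum_jq_j\log\frac q{q_j}\Big).$$
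On $B_j$ the square bracket equals $q_j(f_j-1+e^{-f_j})$. By Taylor's theorem this is at most $f_j^2q_j(1+e^{-f_j})=f_j^2(q_j+p)$. Off $B_j$ we use $f_j-1\le f_j^2$. For the last sum, $\log(1+t)\le\sqrt t$ gives $q_j\log(q/q_j)\le\sum_{l\ne j}\sqrt{q_jq_l}$. Therefore
$$D(\lambda_\varepsilon^\eta\|\mu_\varepsilon^\eta)\le\sum_j\int f_j^2\,(q_j+p\mathbf 1_{B_j})+\int_\Omega p+\sum_{j\ne l}\int\sqrt{q_jq_l}. \tag{4}$$

**Step 2: the first term has expectation $O(\varepsilon)$.** Substitute $x=x_j+\sqrt\varepsilon u$, and put $g=G(x)/\sqrt\varepsilon$ and $R=g-A_ju$. Using (B1) for $|x-x_j|\le1$ and (B2) elsewhere, we have for all $u$
$$|R|\le C\sqrt\varepsilon\,|u|^2e^{C\varepsilon|u|^2},\qquad |W(x)-W(x_j)|\le C\sqrt\varepsilon\,|u|\,e^{C\varepsilon|u|^2}.$$
Since $f_j=\frac12|R|^2-R\cdot(\eta-A_ju)+W(x)-W(x_j)$, this gives
$$f_j^2\le C\varepsilon\,(1+|u|+|\eta|)^8e^{C\varepsilon|u|^2}.$$
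To compute $\mathbb E\int f_j^2(q_j+p\mathbf 1_{B_j})$, we integrate $f_j^2$ in $du\,d\eta$ against the weight
$$\varphi_1(\eta)\Big[e^{-W(x_j)}\varphi_1(\eta-A_ju)+\mathbf 1_{B_j}(x)\,e^{-W(x)}\varphi_1(\eta-g)\Big].$$
We have $|A_ju|\ge c|u|$. On $B_j$ we also have $|g|\ge c|u|$, and $W$ is bounded there. Since $|\eta|^2+|\eta-v|^2\ge\frac13(|\eta|^2+|v|^2)$ for every $v$, the weight is at most $Ce^{-c(|u|^2+|\eta|^2)}$. Hence, for small $\varepsilon$,
$$\mathbb E\int f_j^2(q_j+p\mathbf 1_{B_j})\le C\varepsilon\iint(1+|u|+|\eta|)^8e^{C\varepsilon|u|^2-c(|u|^2+|\eta|^2)}\,du\,d\eta\le C\varepsilon .$$

**Step 3: the other terms are exponentially small.** Gaussian convolution gives $\mathbb E\,\varphi_\varepsilon(y-v)=\varphi_{2\varepsilon}(v)$. Since $|G|\ge c$ on $\Omega$ and $e^{-W}$ is integrable,
$$\mathbb E\int_\Omega p=\int_\Omega\varphi_{2\varepsilon}(G(x))\,e^{-W(x)}\,dx\le C\varepsilon^{-d/2}e^{-c/\varepsilon}.$$
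This finishes the proof when $n=1$. In general the same identity gives $\mathbb Eq_j(x)\le C\varepsilon^{-d/2}e^{-2c|x-x_j|^2/\varepsilon}$. For $j\ne l$, Cauchy–Schwarz and completing the square yield
$$\mathbb E\int\sqrt{q_jq_l}\le C\varepsilon^{-d/2}\int e^{-c(|x-x_j|^2+|x-x_l|^2)/\varepsilon}\,dx\le Ce^{-c|x_j-x_l|^2/(2\varepsilon)}.$$
Taking expectations in (4) proves the theorem. ∎
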